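# Optimal multistep forecasts in autoregressions with arbitrary unit roots and deterministic trends

Claude

*Autonomous unpublished manuscript*

We study plug-in and direct multistep predictors for autoregressions that may have any roots on the unit circle, with any multiplicities, together with polynomial and seasonal trends. We obtain second-order expressions for their mean squared prediction errors. At lead time $h$, these require $2h+2$ moments for the plug-in method and four for the direct method, and both conditions are necessary. We show that the same constants govern the accumulated prediction errors, assuming only finite variance. Consequently, the two selection procedures of Ing, Lin and Yu eventually choose the best combination of order and method, with probability 1, in every non-explosive autoregression. In particular, their conjectures on models with drift are true.

## 1. Introduction

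To forecast several steps ahead with an autoregressive (AR) model, one must choose an order and a method. The plug-in method iterates a fitted one-step equation, while the direct method fits a separate regression for the required lead time. Neither is always better. Criteria that ultimately make the best choice are known for stationary series and for series with one simple unit root. This paper treats all non-explosive autoregressions and determines the moment conditions that the theory needs.

Suppose that
$$x_{t+1}=\sum_{i=1}^{p}a_ix_{t+1-i}+\beta'\mathbf u_t+\varepsilon_{t+1},\qquad t\ge0,\tag{1.1}$$
where $p\geq1$, $a_p\ne0$, the values $x_t$, $t\le0$, are arbitrary constants, and the $\varepsilon_t$ are independent with mean zero and variance $\sigma^2>0$. The characteristic polynomial is
$$A(z)=1-\sum_{i=1}^pa_iz^i=\alpha(z)U(z),\qquad U(z)=\prod_{\lambda\in\Lambda}(1-\lambda z)^{d_\lambda},$$
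where $\alpha(z)=1-\sum_i\alpha_iz^i\neq0$ for $|z|\le1$, and $\Lambda$ is a finite subset of the unit circle closed under conjugation. The entries of the real vector $\mathbf u_t$ form a basis of
$$\mathcal U=\operatorname{span}\{\lambda^tt^j:\lambda\in\Lambda,\ 0\le j<m_\lambda\}.$$
The integers $d_\lambda=d_{\bar\lambda}$ and $m_\lambda=m_{\bar\lambda}$ may be zero. Put $d=\sum_\lambda d_\lambda$. The forecaster knows only $\mathbf u_t$ and a bound $K\ge p$.

For $1\le k\le K$, let $\mathbf x_t(k)=(x_t,\dots,x_{t-k+1},\mathbf u_t')'$. Let $\hat{\mathbf a}_n(k)$ be the least squares coefficient of $x_{t+1}$ on $\mathbf x_t(k)$, $k\le t\le n-1$, and let $\check{\mathbf a}_n(k)$ be that of $x_{t+h}$ on $\mathbf x_t(k)$, $k\le t\le n-h$. All entries of $\mathbf x_{t+1}(k)$ but the first are known linear functions of $\mathbf x_t(k)$. Let $\hat F_n(k)$ be the matrix with these known rows and with first row $\hat{\mathbf a}_n'(k)$. With $\mathbf e_1=(1,0,\dots,0)'$, the plug-in and direct predictors are
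$$\hat x_{n+h}(k)=\mathbf e_1'\hat F_n^h(k)\mathbf x_n(k),\qquad \check x_{n+h}(k)=\check{\mathbf a}_n'(k)\mathbf x_n(k).$$
Their mean squared prediction errors (MSPEs) are denoted by $\mathrm{MSPE}P_{n,h}(k)$ and $\mathrm{MSPE}D_{n,h}(k)$. Their accumulated prediction errors (APEs), a notion due to Rissanen [20], are
$$\mathrm{APE}P_{n,h}(k)=\sum_{i=n_0}^{n-h}(x_{i+h}-\hat x_{i+h}(k))^2,\qquad \mathrm{APE}D_{n,h}(k)=\sum_{i=n_0}^{n-h}(x_{i+h}-\check x_{i+h}(k))^2,$$
where $n_0$ is the first time at which all the estimators are defined.

Write $1/A(z)=\sum_{j\ge0}b_jz^j$ and
$$b(z)=\sum_{j=0}^{h-1}b_jz^j,\qquad \eta_t=\sum_{j=0}^{h-1}b_j\varepsilon_{t+h-j},\qquad \sigma_h^2=E\eta_t^2.$$
Iterating (1.1) expresses $x_{t+h}-\eta_t$ as a linear function of $\mathbf x_t(p)$. Let $p_h\le p$ be the smallest $k\ge1$ such that this function involves only $\mathbf x_t(k)$. The plug-in predictor is correctly specified for $k\ge p$, and the direct predictor for $k\ge p_h$.

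For stationary series, Ing [10, 11] showed that the coefficient of $n^{-1}$ in the MSPE equals the coefficient of $\log n$ in the APE, and derived an efficient selection procedure. Ing, Lin and Yu [12], the closest earlier work, extended this to $U(z)=1-z$ without deterministic terms and proposed a second procedure. Their MSPE expansions assume more than $\max\{8,2h+4\}$ moments for the plug-in method and more than eight for the direct method. Their almost sure results assume more than two. They treated an intercept only for $h=1$, and conjectured that the correspondence between MSPE and APE, and the efficiency of Ing's procedure, persist for $h>1$.

For general unit roots and $h=1$, Wei [21, 22] found the APE constant, with convergence in probability, and proved consistency of order selection. Lin and Wei [18] obtained almost sure convergence for simple roots at $\pm1$, and conjectured extensions to complex roots and to multistep prediction. Nielsen [19] treats order determination with general roots and deterministic terms. MSPEs with a multiple root at 1 are studied in [3, 13], and prediction with deterministic trends in [5, 14, 23]. Huang, Ing and Yu [9] reduce the moment requirement for the direct method to $6+\delta$, in a stationary setting that allows misspecification and conditional heteroscedasticity. We know of no multistep expansion that covers unit roots other than 1.

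General unit roots bring a difficulty that is absent from [12]. If $x_t=x_{t-12}+\varepsilon_t$ and $h=12$, then $p_h=1$ but $d=12$. A correct direct predictor can thus have fewer lags than there are unit roots. Its regressors cannot then be separated by frequency, and $n(\mathrm{MSPE}-\sigma_h^2)$ need not converge when there is a drift. Our results include this case.

Section 2 gives the MSPE expansions and shows that their moment conditions are sharp. Section 3 gives the APE expansions and the efficiency of Ing's procedure. Section 4 treats the information criteria of [12]. The proofs for these sections are in Appendices A, B and C.

## 2. MSPEs of plug-in and direct predictors under general unit roots

We use two conditions on the noise.

**(M$_q$)** There is a random variable $\varepsilon^\circ\ge0$ with $E(\varepsilon^\circ)^q<\infty$ such that $P(|\varepsilon_t|>x)\le P(\varepsilon^\circ>x)$ for all $t$ and $x$.

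**(S)** There are $C,\iota>0$ such that $P(|\varepsilon_t-x|\le\delta)\le C\delta^\iota$ for all $t$, $x$ and $\delta>0$.

For i.i.d. noise, (M$_q$) says that $E|\varepsilon_1|^q<\infty$. It also holds if $\sup_tE|\varepsilon_t|^{q+\delta}<\infty$ for some $\delta>0$. Condition (S) is the one-dimensional case of the smoothness condition (2.1) of [12].

Write $\beta'\mathbf u_t=\sum_\lambda\lambda^tP_\lambda(t)$ with polynomials $P_\lambda$, and define
$$c_\lambda=\begin{cases}d_\lambda,&P_\lambda=0,\\ \min\{d_\lambda,\ m_\lambda-1-\deg P_\lambda\},&P_\lambda\ne0,\end{cases}\qquad \kappa_\lambda=c_\lambda(c_\lambda+1)+(d_\lambda+m_\lambda-c_\lambda)^2.\tag{2.1}$$
Here $c_\lambda$ counts the stochastic trends at frequency $\lambda$ that are not dominated by the drift. For $1\le j\le d_\lambda$, define the growth exponent
$$\gamma_{\lambda,j}=\begin{cases}j-\tfrac12,&j\le c_\lambda,\\ j+\deg P_\lambda,&j>c_\lambda.\end{cases}$$
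List these $d$ numbers as $\gamma(1)\ge\dots\ge\gamma(d)$.

The cost of frequency $\lambda$ in a regression with $k$ lags is a constant $\kappa_\lambda(k)$, defined in (A.17) as the mean of a Brownian functional. It does not depend on the law of the noise.

**Lemma 2.1.** *The constants $\kappa_\lambda(k)$ are nonnegative and nondecreasing in $k$, and $\kappa_\lambda(k)=\kappa_\lambda$ for $k\ge d$. For $k\le d$,*
$$\sum_\lambda\kappa_\lambda(k)=\sum_\lambda m_\lambda^2+\sum_{i=1}^k\{2\gamma(i)+1\}.$$

The stable factor contributes the constants of [10, 12]. Let $\mathbf s_t(r)$ consist of the latest $r$ values of a stationary autoregression with polynomial $\alpha$ and noise variance $\sigma^2$, and let $\Gamma_r$ be its covariance matrix. For $r\ge p-d$, let $S_r$ be the companion matrix with first row $(\alpha_1,\dots,\alpha_r)$. Put $\tilde b(z)=z^{h-1}b(1/z)$ and
$$f_{1,h}(r)=\sigma^2\operatorname{tr}\{\Gamma_r^{-1}\tilde b(S_r)\Gamma_r\tilde b(S_r)'\},\qquad f_{2,h}(r)=\sigma^2\operatorname{tr}\Big\{\Gamma_r^{-1}\operatorname{cov}\Big(\sum_{j=0}^{h-1}b_j\mathbf s_{t+j}(r)\Big)\Big\},$$
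with both equal to zero for $r\le0$. For $j=1$, $k\ge p$, and for $j=2$, $k\ge p_h$, set
$$L_{j,h}(k)=\sigma^2\sum_{\lambda\in\Lambda}\kappa_\lambda(k)|b(\lambda)|^2+f_{j,h}(k-d).\tag{2.2}$$

**Theorem 2.2.** *Assume (1.1), (S) and (M$_{2h+2}$). For $k\ge p$,*
$$n(\mathrm{MSPE}P_{n,h}(k)-\sigma_h^2)=L_{1,h}(k)+o(1).$$

**Theorem 2.3.** *Assume (1.1), (S) and (M$_4$). For $k\ge p_h$,*
$$n(\mathrm{MSPE}D_{n,h}(k)-\sigma_h^2)=L_{2,h}(k)+\Delta_k(n)+o(1).$$
*Here $\Delta_k(n)$ is a linear combination of the sequences $(\bar\lambda\mu)^n$, with $\lambda\ne\mu$ in $\Lambda$, and so has Cesàro mean zero. It vanishes identically unless $k<d$ and $\gamma(k)$ is an integer. In particular, it vanishes when $\beta=0$.*

For i.i.d. noise, these expansions hold whenever the MSPEs are finite.

**Theorem 2.4.** *Assume (1.1) with i.i.d. noise satisfying (S). If $E|\varepsilon_1|^{2h+2}=\infty$, then $\mathrm{MSPE}P_{n,h}(k)=\infty$ for every $k$ and all large $n$. If $E\varepsilon_1^4=\infty$, the same is true of $\mathrm{MSPE}D_{n,h}(k)$.*

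**Example 1.** Let $U(z)=1-z$, with at most an intercept as deterministic term. Then
$$L_{j,h}(k)=\kappa_1\sigma^2\Big(\sum_{i=0}^{h-1}b_i\Big)^2+f_{j,h}(k-1).$$
Without an intercept $\kappa_1=2$, as in [12]. With an intercept, $\kappa_1=3$ if $\beta=0$ and $\kappa_1=4$ if $\beta\ne0$.

**Example 2.** Let $x_t=x_{t-s}+\varepsilon_t$ and $h=s$, with no deterministic terms. Then $b(z)=1$, so $L_{2,h}(k)=2k\sigma^2$ for $1\le k\le s$, whereas $L_{1,h}(s)=2s\sigma^2$. The direct predictor with one lag reduces the estimation cost by a factor of $s$. More generally, Lemma 2.1 shows that the direct predictor of order $p_h$ minimizes (2.2) whenever $p_h\le d$.

**Example 3.** Let $x_t=x_{t-2}+1+(-1)^t+\varepsilon_t$, $\mathbf u_t=(1,(-1)^t)'$, $h=2$ and $k=1$. The limiting design fits a straight line at even times and a constant at odd times. Hence $n(\mathrm{MSPE}D_{n,2}(1)-\sigma^2)$ tends to $8\sigma^2$ along even $n$ and to $2\sigma^2$ along odd $n$. Here $L_{2,2}(1)=5\sigma^2$, and the term $\Delta_k$ cannot be omitted.

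## 3. Multistep accumulated prediction errors under finite variance

Let $(k,1)$ and $(k,2)$ denote the plug-in and direct predictors of order $k$. The loss of $(k,j)$ is $L_{j,h}(k)$ if it is correctly specified, and $\infty$ otherwise. Under the conditions of Section 2, a finite loss is the limit of $n(\mathrm{MSPE}-\sigma_h^2)$, taken in the Cesàro sense if $\Delta_k\ne0$. As in [11, 12], a selection rule is *asymptotically efficient* if, with probability 1, it chooses a candidate of minimal loss for all large $n$.

Procedure I, due to Ing [11], is as follows.

**Step 1.** Let $\hat p_n$ minimize $\mathrm{APE}D_{n,1}(k)$ over $1\le k\le K$.

**Step 2.** Minimize $\mathrm{APE}D_{n,h}(k)$ over $1\le k\le K$, and $\mathrm{APE}P_{n,h}(k)$ over $\hat p_n\le k\le K$.

**Step 3.** Of the two minimizers, select the one with the smaller APE, preferring the direct predictor in a tie.

Condition (S) is not needed in this section. For i.i.d. noise, the only assumption is finite variance.

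**Theorem 3.1.** *Assume (1.1) and (M$_2$). For $k\ge p$,*
$$\mathrm{APE}P_{n,h}(k)-\sum_{i=n_0}^{n-h}\eta_i^2=L_{1,h}(k)\log n+o(\log n)\qquad\text{a.s.}$$

**Theorem 3.2.** *Assume (1.1) and (M$_2$). For $k\ge p_h$,*
$$\mathrm{APE}D_{n,h}(k)-\sum_{i=n_0}^{n-h}\eta_i^2=L_{2,h}(k)\log n+o(\log n)\qquad\text{a.s.}$$

**Remark 1.** For $h=1$ and no deterministic terms, the constant is $\sigma^2(k+\sum_\lambda d_\lambda^2)$. This is the almost sure form of Wei's formula conjectured in [18].

**Theorem 3.3.** *Assume (1.1) and (M$_2$). For $k<p_h$,*
$$\liminf_{n\to\infty}\frac1n\Big(\mathrm{APE}D_{n,h}(k)-\sum_{i=n_0}^{n-h}\eta_i^2\Big)>0\qquad\text{a.s.}$$

These theorems lead to the main result.

**Theorem 3.4.** *Assume (1.1) and (M$_2$). For every $h\ge1$ and $K\ge p$, Procedure I is asymptotically efficient.*

**Remark 2.** Take $U(z)=1-z$ and $\mathbf u_t=1$. Theorems 2.2, 2.3, 3.1 and 3.2 then prove conjecture (i) at the end of Section 3 of [12], and Theorem 3.4 proves conjecture (ii).

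**Remark 3.** Explosive roots cannot be admitted in these expansions. For a Gaussian AR(1) series with $|a_1|>1$, the estimation part of the one-step error converges in law to $(a_1^2-1)\sum_{i\ge1}a_1^{-i}\varepsilon_i$. Thus $\mathrm{MSPE}-\sigma^2$ does not tend to zero.

## 4. Information criteria

Let $\hat\sigma^2_{P,n}(k)$ and $\hat\sigma^2_{D,n}(k)$ be the sums of squared in-sample $h$-step residuals of the two methods over $K\le t\le n-h$, divided by $n-h-K$. Let $\tilde\sigma_n^2$ be this quantity for $h=1$ and $k=K$. Put $\hat b_{i,n}=\mathbf e_1'\hat F_n^i(K)\mathbf e_1$ and
$$H_n=\sum_{t=k}^{n-h}\mathbf x_t(k)\mathbf x_t'(k),\qquad \hat M_n=\sum_{i=0}^{h-1}\hat b_{i,n}\hat F_n^{h-1-i}(k),\qquad \hat{\mathbf z}_t=\sum_{i=0}^{h-1}\hat b_{i,n}\mathbf x_{t+i}(k).$$
With $\mathbf u_t$ included among the regressors, the criteria of [12] are
$$\mathrm{PMIC}_{n,h}(k)=\hat\sigma^2_{P,n}(k)+\operatorname{tr}(H_n^{-1}\hat M_nH_n\hat M_n')\,\tilde\sigma_n^2C_n,$$
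$$\mathrm{DMIC}_{n,h}(k)=\hat\sigma^2_{D,n}(k)+\operatorname{tr}\Big(H_n^{-1}\sum_{t=k}^{n-2h+1}\hat{\mathbf z}_t\hat{\mathbf z}_t'\Big)\tilde\sigma_n^2C_n.$$
Procedure II is Procedure I with these criteria in place of the APEs.

**Theorem 4.1.** *Assume (1.1) and (M$_2$). Suppose that $C_n\to0$ and $nC_n/(\log\log n)^r\to\infty$ for every $r>0$. Then, for every $h\ge1$ and $K\ge p$, Procedure II is asymptotically efficient.*

**Remark 4.** The condition on $C_n$ is weaker than the condition $\liminf nC_n/\log n>0$ of [12]. The proof in [12] uses the fact that differences of traces estimate differences of losses. This fails for $k<d$, but we show that the traces still identify an optimal predictor.

## Appendix A

Throughout the appendices (M$_2$) holds and $n$ is large. The letters $C,c$ denote positive constants, and $\ell_n$ denotes a power of $\log\log n$; all may change from line to line. Relations $O(\cdot)$ and $o(\cdot)$ between random variables hold almost surely. A star denotes conjugate transpose, $|\cdot|$ the Euclidean or operator norm, and $B$ the backshift operator. Put $\mathcal F_t=\sigma(\varepsilon_1,\dots,\varepsilon_t)$. The martingale central limit theorem and Rosenthal's inequality are used in the forms given in [8].

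We start from a variant of the decomposition of Chan and Wei [4]. Since $\alpha(B)$ is a bijection of $\mathcal U$, we have $U(B)x_t=v_t$ modulo $\mathcal U$, where $\alpha(B)v_t=\varepsilon_t$ for $t\ge1$ and $v_t$ is nonrandom for $t\le0$. Put $s_t=(v_t,\dots,v_{t-K+1})'$, $S=S_K$ and $\Gamma=\Gamma_K$. For $1\le j\le d_\lambda$, let $\xi_t^{\lambda,j}$ solve $(1-\lambda B)^j\xi_t^{\lambda,j}=\varepsilon_t$ with zero initial values.

Let $z_t$ list the following coordinates, each of which is assigned an exponent:

- the entries of $s_t$, with exponent $0$;
- the $\xi_t^{\lambda,j}$, with exponent $j-1/2$;
- the sequences $\lambda^tt^j$, $0\le j<d_\lambda+m_\lambda$, with exponent $j$.

Let $D_n$ be diagonal with entries $n^{\text{exponent}}$, and put $\zeta_{n,t}=D_n^{-1}z_t$. We write $\zeta_{n,t}=(s_t,w_{n,t})$ and group $w_{n,t}=(w_{n,t}^\lambda)_\lambda$ by frequency. Superscripts $s,w,\lambda$ refer to these blocks. Subscripts $X$ and $E$ refer to the stochastic and deterministic coordinates, respectively.

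The coefficient of each $\varepsilon_i$ in $w_{n,t}$ is $O(n^{-1/2})$, uniformly in $t\le n$. With $\Phi=\operatorname{diag}(\lambda I)_\lambda$,
$$\zeta_{n,t+1}=\Phi_n\zeta_{n,t}+\mathbf f_n\varepsilon_{t+1},\qquad \Phi_n=\operatorname{diag}(S,\Phi+O(n^{-1})),\qquad \mathbf f_n=(\mathbf e_1,O(n^{-1/2})).\tag{A.1}$$

Every polynomial $q$ of degree less than $K$ has a unique expansion
$$\frac{q(z)}{A(z)}=\frac{q_0(z)}{\alpha(z)}+\sum_{\lambda,j}\frac{q_{\lambda,j}}{(1-\lambda z)^j},\qquad \deg q_0<K-d.$$
Multiplying by $A$ and using (1.1) gives, for $t\ge1$,
$$q(B)x_t=q_0(B)v_t+\sum_{\lambda,j}q_{\lambda,j}\{\xi_t^{\lambda,j}+\lambda^tP_{\lambda,j}(t)\}\pmod{\mathcal U}.\tag{A.2}$$
Here $\deg P_{\lambda,j}=j+\deg P_\lambda$ if $P_\lambda\ne0$, and $\deg P_{\lambda,j}<j$ otherwise. Thus every $\mathbf a'\mathbf x_t(k)$ has a representation $\theta^*z_t$. Since the expansion is injective, the vector $\mathbf a_x$ of the first $k$ entries of $\mathbf a$ satisfies
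$$|\mathbf a_x|\le C|\theta_X|.\tag{A.3}$$

Modulo $\mathcal U$, the expression in braces in (A.2) has a unique coordinate of highest exponent, and that exponent is $\gamma_{\lambda,j}$. Let $e^{\lambda,j}$ be the unit row vector selecting this coordinate. For $k\le d$, let $\Lambda(k)$ be the set of $\lambda$ for which some $\gamma_{\lambda,j}$ equals $\gamma(k)$, and write $e^\lambda$ for the corresponding $e^{\lambda,j}$.

**Lemma A.1.** *For each $k$ there are nonrandom nonsingular matrices $N_n$ such that*
$$N_n\mathbf x_t(k)=J_n\zeta_{n,t},\qquad J_n=\operatorname{diag}(J^s,J^w)+O(n^{-1/2}),$$
*where the limit has full row rank. The matrix $J^s$ selects the first $\max\{k-d,0\}$ entries of $s_t$. The rows of $J^w$ are the unit vectors selecting $\lambda^tt^j$, $j<m_\lambda$, together with the following.*

(i) *If $k\ge d$: all the $e^{\lambda,j}$.*

(ii) *If $k\le d$: the $e^{\lambda,j}$ with $\gamma_{\lambda,j}>\gamma(k)$, say $k_0$ in number, and the vectors*
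$$\sum_{\lambda\in\Lambda(k)}\varpi_\lambda\lambda^{-i}e^\lambda,\qquad 0\le i<k-k_0,$$
*where $\varpi_\lambda\ne0$ depends only on $\lambda$ and $\gamma(k)$.*

**Proof.** The listed rows are independent, by Vandermonde's determinant. It suffices to find combinations of the entries of $\mathbf x_t(k)$ whose terms of highest exponent are these rows, and to divide each by the corresponding power of $n$. Elements of $\mathcal U$ may be subtracted freely.

For (i), apply (A.2) to $z^iU(z)$, $i<k-d$, and to the remainders of $A(z)(1-\lambda z)^{-j}$ modulo $U$.

For (ii), let $n_\lambda$ count the exponents at $\lambda$ that exceed $\gamma(k)$, and put $U_0=\prod_\lambda(1-\lambda z)^{n_\lambda}$, which has degree $k_0$. In (A.2), a multiple of $U_0$ produces only exponents at most $\gamma(k)$. Hence, if $\gamma_{\lambda,j}>\gamma(k)$, the remainder of $A(z)(1-\lambda z)^{-j}$ modulo $U_0$ yields $e^{\lambda,j}$. The polynomials $z^iU_0$, $i<k-k_0$, yield the remaining rows, because multiplication by $z^i$ multiplies the leading coefficient at the pole $1/\lambda$ by $\lambda^{-i}$. $\square$

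The row space of $J^w$ increases with $k$, and (i) and (ii) give the same space for $k=d$. For positive definite $R$, put
$$\Pi_k(R)=J^{w*}(J^wRJ^{w*})^{-1}J^w.$$
The matrices $R^{1/2}\Pi_k(R)R^{1/2}$ are orthogonal projections onto increasing spaces. This and direct multiplication give
$$0\le\Pi_k(R)\le\Pi_{k+1}(R)\le R^{-1},\qquad \Pi_k(R_1)-\Pi_k(R_2)=\Pi_k(R_1)(R_2-R_1)\Pi_k(R_2).\tag{A.4}$$

For an integer interval $I$, let $R_n(I)=n^{-1}\sum_{t\in I}\zeta_{n,t}\zeta_{n,t}^*$, and put $R_n=R_n([K,n-h])$. Define
$$g_{1,n}=n^{-1/2}\sum_{t=1}^{n-1}\zeta_{n,t}\varepsilon_{t+1},\qquad g_{2,n}=n^{-1/2}\sum_{t=1}^{n-h}\zeta_{n,t}\eta_t,$$
$$V_n=\frac1n\sum_{t=1}^n\varepsilon_t^2,\qquad W_n=\frac1n\sum_{t=1}^n(1+\varepsilon_t^2)\Big(1+\sum_{j=1}^h|s_{t-j}|^2\Big).$$
On an enlarged probability space, $|\varepsilon_t|\le\varepsilon_t^\circ$ for i.i.d. copies of $\varepsilon^\circ$. Then $|s_t|\le C+C\sum_{i\ge0}\varrho^i\varepsilon^\circ_{t-i}$ for some $\varrho<1$. The ergodic theorem and the truncation proof of the strong law give a constant $\bar W$ such that, almost surely,
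$$\limsup W_n<\bar W,\qquad \varepsilon_n^2+|s_n|^2=o(n),\qquad V_n\to\sigma^2.\tag{A.5}$$

Let $\mathbb B_\lambda$ be standard Brownian motions, real for $\lambda=\pm1$ and complex with $E|\mathbb B_\lambda(1)|^2=1$ otherwise. They are independent except that $\mathbb B_{\bar\lambda}=\bar{\mathbb B}_\lambda$. Let $Z_\lambda(\tau)$ list the iterated integrals of $\sigma\mathbb B_\lambda$ of orders $0,\dots,d_\lambda-1$, and the powers $\tau^j$, $j<d_\lambda+m_\lambda$. Put
$$G(\tau)=\operatorname{diag}\Big(\int_0^\tau Z_\lambda Z_\lambda^*\Big)_\lambda,\qquad \mathcal I_\lambda(\tau)=\sigma\int_0^\tau Z_\lambda\,d\bar{\mathbb B}_\lambda.$$
Brownian paths are not differentiable, so the entries of $Z_\lambda$ are linearly independent and $G(\tau)>0$ almost surely.

**Lemma A.2.** *Along any subsequence on which $\lambda^n\to\omega_\lambda$ for every $\lambda$, the following convergences in law hold jointly:*
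$$w^\lambda_{n,n}\Rightarrow\omega_\lambda Z_\lambda(1),\quad R_n\Rightarrow\operatorname{diag}(\Gamma,G(1)),\quad g^\lambda_{1,n}\Rightarrow\lambda^{-1}\mathcal I_\lambda(1),\quad g^\lambda_{2,n}\Rightarrow\lambda^{-h}b(\lambda)\mathcal I_\lambda(1).$$
*Also $g^s_{j,n}\Rightarrow N(0,\Omega_j)$, where $\Omega_1=\sigma^2\Gamma$ and $\Omega_2=\sigma^2\operatorname{cov}(\sum_{i<h}b_i\mathbf s_{t+i}(K))$. The law of the noise may vary with $n$, provided $\sigma$ and $\varepsilon^\circ$ are fixed.*

**Proof.** By Lindeberg's functional central limit theorem, $n^{-1/2}\sum_{t\le n\tau}\lambda^{-t}\varepsilon_t\Rightarrow\sigma\mathbb B_\lambda(\tau)$, jointly in $\lambda$. Repeated summation shows that $\lambda^{-t}w^\lambda_{n,t}$, $t=\lfloor n\tau\rfloor$, converges to $Z_\lambda(\tau)$. This gives the limits of $w_{n,n}$ and of the diagonal blocks $R_n^\lambda$.

If adapted integrands and $L^2$-bounded martingale integrators converge jointly, their stochastic integrals converge jointly with them [15, Theorem 2.2]. Hence $n^{-1/2}\sum_tw^\lambda_{n,t}\varepsilon_{t+j}\Rightarrow\lambda^{-j}\mathcal I_\lambda(1)$, which gives the limits of $g^\lambda_{1,n}$ and $g^\lambda_{2,n}$.

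For $R=R_n([1,n])$, (A.1) gives the identity
$$\begin{aligned}R-\Phi_nR\Phi_n^*={}&\mathbf f_n\mathbf f_n^*\,\frac1n\sum_{t=2}^n\varepsilon_t^2+n^{-1/2}(\Phi_ng_{1,n}\mathbf f_n^*+\mathbf f_ng_{1,n}^*\Phi_n^*)\\&+n^{-1}(\zeta_{n,1}\zeta_{n,1}^*-\Phi_n\zeta_{n,n}\zeta_{n,n}^*\Phi_n^*).\end{aligned}\tag{A.6}$$
(Compare [18, Lemmas 1 and 2].) The right side tends in probability to $\operatorname{diag}(\sigma^2\mathbf e_1\mathbf e_1',0)$. The limiting linear operator on the left is invertible on every block except the $(\lambda,\lambda)$ blocks. Therefore the off-diagonal blocks tend to zero, and the stable block tends to the solution $\Gamma$ of $\Gamma=S\Gamma S'+\sigma^2\mathbf e_1\mathbf e_1'$.

Finally, $g^s_{2,n}=n^{-1/2}\sum_t\varepsilon_t\sum_{i<h}b_is_{t-h+i}+o_p(1)$. We have $n^{-1}\sum_ts_{t+i}s_t'\to S^i\Gamma$ in probability, and the variables $\varepsilon_t^2|s_{t-j}|^2$, $j\geq1$, are uniformly integrable. The martingale central limit theorem thus applies to both stable scores. $\square$

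We next bound the design from below by variables that each depend on only one block of the noise. For earlier negative moment bounds, see [5, 7, 13].

Let $\mathcal E$ be the space of sequences on $t\ge1$ spanned by the deterministic coordinates and the entries of $S^t$. For $I=\{\tau+1,\dots,\tau+N\}$, let $X_t^I$ be the stochastic coordinates computed from the noise in $I$ alone, with zero initial values. Put
$$\rho(I)=\min_{|\theta|=1}\ \min_{f\in\mathcal E}\ \frac1N\sum_{t\in I}|\theta^*D_N^{-1}X_t^I-f(t-\tau)|^2,$$
where $D_N$ is restricted to the stochastic coordinates. The space $\mathcal E$ is invariant under forward shifts, and on $I$ the initial values and earlier noise contribute only elements of $\mathcal E$. Consequently,
$$\rho(I)\ge(|I_0|/|I|)^{2d+1}\rho(I_0)\qquad\text{for }I_0\subset I.\tag{A.7}$$

Choose three disjoint intervals $I_1,I_2,I_3\subset[K,n-h]$ of length $\lfloor n/4\rfloor$, and put $\Upsilon_n=\min_i\rho(I_i)^{-1}$. For the same reason,
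$$|\theta_X|^2\le C\Upsilon_n\,\theta^*R_n\theta.\tag{A.8}$$
The deterministic block $R_{n,EE}$ has a positive definite limit, so $\theta^*R_n\theta\ge c|\theta_E|^2-|\theta_X|^2\operatorname{tr}R_n$. Therefore
$$|R_n^{-1}|\le C(1+\Upsilon_n)(1+\operatorname{tr}R_n).\tag{A.9}$$

**Lemma A.3.** *For every interval $I$ of length $N$ and every $x\ge1$,*
$$P(\rho(I)^{-1}>x)\le C\exp(-c\min\{x,N\}^c).\tag{A.10}$$
*If (S) holds, then for each $q>0$, $E\rho(I)^{-q}$ is bounded over all sufficiently long intervals.*

**Proof.** Apply Lemma A.2 to the noise in $I$. The entries of $S^t$ are summable, so projecting them out changes the normalized Gram matrix by $O_p(N^{-1})$. Hence there are $c$ and $N_0$ such that $P(\rho(I)\ge c)\ge1/2$ for every interval of length at least $N_0$.

Now take $L\le N/N_0$ disjoint subintervals of length $\lfloor N/L\rfloor$. By independence and (A.7), $P(\rho(I)<cL^{-2d-1})\le2^{-L}$. This proves (A.10).

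Assume (S). Put $\mathcal A(z)=A(z)\prod_\lambda(1-\lambda z)^{m_\lambda}$ and $r=K+\deg\mathcal A$, and let $I_0$ have the fixed length $N_1=r(r+1)$. Beyond the first $r$ points of $I_0$, the filter $\mathcal A(B)$ annihilates $\mathcal E$. It maps $\theta^*D_{N_1}^{-1}X_t^{I_0}$ to a sum $\sum_{i<r}\psi_i\varepsilon_{t-i}$. The functions $z^i/\alpha(z)$ and $(1-\lambda z)^{-j}$ are linearly independent, so $|\psi|\ge c|\theta|$.

Using $r$ disjoint windows of length $r$, we obtain $\rho(I_0)\ge c\,s_{\min}^2$, where $s_{\min}$ is the least singular value of an $r\times r$ matrix of distinct innovations. If $s_{\min}<\delta$, some row is within $\sqrt r\,\delta$ of the span of the others. A unit normal to that span is independent of the row and has an entry of modulus at least $r^{-1/2}$. Conditioning on all but the corresponding innovation, (S) gives $P(s_{\min}<\delta)\le C\delta^\iota$.

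By (A.7) and independence, for $x\ge N^{4d+2}$,
$$P(\rho(I)^{-1}>x)\le(Cx^{-\iota/4})^{\lfloor N/N_1\rfloor}.$$
Integrating this bound, and (A.10) for smaller $x$, completes the proof. $\square$

Define
$$\Psi_n=1+\max_{t\le n}|w_{n,t}|+\max_{1\le j\le h}\max_{\tau\le n-j}\Big|n^{-1/2}\sum_{t=1}^{\tau}\zeta_{n,t}\varepsilon_{t+j}\Big|+|(R_n+n^{-1}I)^{-1}|.$$

**Lemma A.4.** *We have $P(\Psi_n>x,\ W_n\le\bar W+1)\le C\exp(-cx^c)$, and $\Psi_n+|R_n^{-1}|=O(\ell_n)$. Moreover, for $[K,n-h]\subset I\subset[1,n]$,*
$$R_n(I)=\operatorname{diag}\big(R_n^s(I),(R_n^\lambda)_\lambda\big)+O(\ell_nn^{-1/2}),\qquad R_n^s(I)\to\Gamma.\tag{A.11}$$

**Proof.** Let $M_t$ be a real square integrable martingale with $M_0=0$, and let $Q_t$ be the sum of its quadratic variation and its predictable quadratic variation. Since $e^{x-x^2/2}\le1+x+x^2/2$, the process $\exp(aM_t-a^2Q_t/2)$ is a supermartingale for every real $a$. This gives the maximal form of the Bercu–Touati inequality [2]:
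$$P\Big(\max_{t\le n}|M_t|\ge x,\ Q_n\le y\Big)\le2e^{-x^2/(2y)}.$$

Work on the event $\{W_n\le\bar W+1\}$. Apply the inequality to the real and imaginary parts of $n^{-1/2}\sum_t\lambda^{-t}\varepsilon_t$, with $y=C$. It shows that $\max_t|w_{n,t}|>x$ has probability at most $Ce^{-cx^2}$. When $\max_t|w_{n,t}|\le x$ and $x\geq1$, the score martingales in $\Psi_n$ have $Q_n\le Cx^2$. They therefore exceed $x^2$ with probability at most $Ce^{-cx^2}$.

The last term of $\Psi_n$ is at most $n$. Below that level it is controlled by (A.9), (A.10) and $\operatorname{tr}R_n\le W_n+\max_t|w_{n,t}|^2$. This proves the tail bound.

By (A.5) and the Borel–Cantelli lemma, $\Psi_{2^r}=O((\log r)^C)$. For $2^r\le n\le2^{r+1}$, the maxima in $\Psi_n$ are at most $C\Psi_{2^{r+1}}$, and $\lambda_{\min}(R_n)\ge c\lambda_{\min}(R_{2^r})$. This proves the almost sure bound. Substituting it and (A.5) in (A.6), and solving block by block, gives (A.11) for $I=[1,n]$. By (A.5), removing boundedly many terms at either end preserves the conclusion. $\square$

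In particular, $n_0<\infty$ almost surely. Fix a correctly specified candidate $(k,j)$, and let $e_n$ be its prediction minus $E(x_{n+h}\mid\mathcal F_n)$. Put
$$\tilde R_n=R_n^w+n^{-1}I,\qquad \Pi^s=J^{s\prime}(J^s\Gamma J^{s\prime})^{-1}J^s,$$
where $\Pi^s=0$ if $k\le d$. Define
$$(\theta_n^s,\theta_n^w)=\begin{cases}\big(\tilde b(S)'\Pi^sg^s_{1,n},\ \tilde b(\Phi)^*\Pi_k(\tilde R_n)g^w_{1,n}\big),&j=1,\\ \big(\Pi^sg^s_{2,n},\ \Pi_k(\tilde R_n)g^w_{2,n}\big),&j=2,\end{cases}$$
and put $Y_n^\lambda=w_{n,n}^{\lambda*}\theta_n^\lambda$ and $Y_n=\sum_\lambda Y_n^\lambda$.

**Lemma A.5.** *Almost surely,*
$$\sqrt n\,e_n=Y_n+s_n'\theta_n^s+O\big(\ell_nn^{-1/2}(1+|s_n|)\big)+o(|s_n||g^s_{j,n}|).\tag{A.12}$$

**Proof.** Let $\delta$ be the error of the fitted coefficient vector and $I$ the fitting range. Let $g$ be $g_{j,n}$ summed over $I$ only, so that $g=g_{j,n}+O(n^{-1/2})$. Then
$$\sqrt n\,\delta'\mathbf x_t(k)=\zeta_{n,t}^*\vartheta_n,\qquad \vartheta_n=J_n^*\{J_nR_n(I)J_n^*\}^{-1}J_ng.\tag{A.13}$$
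For the direct method, $e_n=\delta'\mathbf x_n(k)$.

For the plug-in method, write $\hat F_n=F+\mathbf e_1\delta'$, where $F$ is the true transition matrix. Then $\hat F_n^h-F^h=\sum_{i<h}\hat F_n^{h-1-i}\mathbf e_1\delta'F^i$, and so
$$\sqrt n\,e_n=\sum_{i=0}^{h-1}\hat b_{h-1-i}(\Phi_n^i\zeta_{n,n})^*\vartheta_n,\qquad \hat b_i=\mathbf e_1'\hat F_n^i\mathbf e_1.\tag{A.14}$$
Here $\hat b_i$ is a polynomial of degree at most $i$ in $\delta_x$, equal to $b_i$ at zero. By (A.3),
$$|\delta_x|\le Cn^{-1/2}|\vartheta_{n,X}|.\tag{A.15}$$

Lemma A.4 gives $\vartheta_n=O(\ell_n)$, and hence $\hat b_i=b_i+O(\ell_nn^{-1/2})$. Lemmas A.1 and A.4 also give
$$J_n^*\{J_nR_n(I)J_n^*\}^{-1}J_n=\operatorname{diag}(\Pi^s+o(1),\Pi_k(\tilde R_n))+O(\ell_nn^{-1/2}).$$
Substitution proves (A.12). $\square$

Let $\theta^s$ be the weak limit of $\theta_n^s$. Using Lemma A.2, and $J^sS=S_{k-d}J^s$ for $k\ge p$, we obtain
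$$E(\theta^{s\prime}\Gamma\theta^s)=f_{j,h}(k-d).\tag{A.16}$$
For the other part, put $\mathcal N(\tau)=(\lambda^{-h}b(\lambda)\mathcal I_\lambda(\tau))_\lambda$ and
$$Y^\lambda(\tau)=Z_\lambda^*(\tau)[\Pi_k(G(\tau))\mathcal N(\tau)]_\lambda,\qquad \kappa_\lambda(k)=E\{Z_\lambda^*(1)[\Pi_k(G(1))]_{\lambda\lambda}Z_\lambda(1)\}.\tag{A.17}$$
Along the subsequences of Lemma A.2, $Y_n^\lambda\Rightarrow\bar\omega_\lambda Y^\lambda(1)$ jointly, for both methods. For the plug-in method this uses $\overline{\tilde b(\lambda)}\lambda^{-1}=\lambda^{-h}b(\lambda)$ and the fact that $\Pi_k(G)$ is block diagonal for $k\ge d$.

**Lemma A.6.** *We have*
$$\sum_\lambda E|Y^\lambda(1)|^2=\sigma^2\sum_\lambda\kappa_\lambda(k)|b(\lambda)|^2.$$
*If $k\ge d$, or if $k<d$ and $\gamma(k)$ is not an integer, then $E\{Y^\lambda(1)\overline{Y^\mu(1)}\}=0$ for $\lambda\ne\mu$.*

**Proof of Lemmas A.6 and 2.1.** By Lemmas A.2 and A.4 and Fatou's lemma, $|G(1)^{-1}|$ has all moments. Since $G(\tau)\ge G(1)$ on $[1,2]$, all expectations below are finite.

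We use a continuous-time version of the recursion of Lai and Wei [17]. Write $\Pi=\Pi_k(G(\tau))$ and $Q=\mathcal N^*\Pi\mathcal N$. Since $\dot\Pi=-\Pi\dot G\Pi$, Itô's formula gives
$$dQ=\Big\{\sigma^2\sum_\lambda|b(\lambda)|^2Z_\lambda^*\Pi_{\lambda\lambda}Z_\lambda-\sum_\lambda|Y^\lambda|^2\Big\}d\tau+d(\text{martingale}).$$
Each row of $J^w$ involves a single exponent. By Brownian scaling, the law of $Q(\tau)$ therefore does not depend on $\tau$, and each term in braces has mean proportional to $1/\tau$. Taking expectations and integrating over $[1,2]$ proves the first assertion.

Next,
$$\sum_\lambda Z_\lambda^*\Pi_{\lambda\lambda}Z_\lambda=\frac{d}{d\tau}\log\det(J^wG(\tau)J^{w*}).$$
Integration and scaling show that $\sum_\lambda\kappa_\lambda(k)$ is the sum of $2\gamma+1$ over the exponents $\gamma$ of the rows of $J^w$. For $k\ge d$ the argument applies to each frequency separately. The exponents at $\lambda$ are then $j-1/2$, $1\le j\le c_\lambda$, and $0,1,\dots,d_\lambda+m_\lambda-c_\lambda-1$, which gives (2.1). Monotonicity follows from (A.4). This proves Lemma 2.1.

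Finally, replace each $\mathbb B_\lambda$ by $\omega_\lambda\mathbb B_\lambda$, where $|\omega_\lambda|=1$ and $\omega_{\bar\lambda}=\bar\omega_\lambda$. This preserves the joint law. Let $\Xi$ be diagonal, with entry 1 on stochastic coordinates and $\bar\omega_\lambda$ on deterministic coordinates of frequency $\lambda$. Then $Z_\lambda$, $G$ and $\mathcal N$ become $\omega_\lambda\Xi_\lambda Z_\lambda$, $\Xi G\Xi^*$ and $\Xi\mathcal N$.

In the stated cases, any row of $J^w$ that mixes coordinates involves only stochastic ones, so its row space is invariant under $\Xi$. Hence $Y^\lambda$ becomes $\bar\omega_\lambda Y^\lambda$. Choosing $\omega_\lambda\ne\omega_\mu$ proves orthogonality. $\square$

**Lemma A.7.** *Let $\Theta_n=(w_{n,n},R_n^w,g_{1,n},g_{2,n},W_n)$. Obtain $\Theta_n^\dagger$ by replacing $i\le n$ consecutive innovations by independent copies. Then $E|\Theta_n-\Theta_n^\dagger|\le C(i/n)^{1/2}$.*

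**Proof.** The coefficients in $w_{n,t}$ are $O(n^{-1/2})$, and those in $s_t$ decay geometrically. Thus
$$\max_{t\le n}\|w_{n,t}-w_{n,t}^\dagger\|_2\le C(i/n)^{1/2},\qquad \sum_t\|s_t-s_t^\dagger\|_2\le Ci,\qquad \max_{t\le n}\|\zeta_{n,t}\|_2\le C.$$
For $R_n^w$ and $W_n$, apply the Cauchy–Schwarz inequality and the independence of $\varepsilon_t$ from the past. For the scores, orthogonality of martingale differences gives
$$n^{-1}E\Big|\sum_t(\zeta_{n,t}\varepsilon_{t+j}-\zeta_{n,t}^\dagger\varepsilon_{t+j}^\dagger)\Big|^2\le Ci/n.\qquad\square$$

The next lemma is the source of the sharp moment conditions.

**Lemma A.8.** *Let $\nu=h$ for the plug-in method and $\nu=1$ for the direct method. Under (S) and (M$_{2\nu+2}$), the variables $ne_n^2$, for large $n$, are uniformly integrable.*

**Proof.** Let $\mathcal G_n=\{\max_{t\le n}\varepsilon_t^2\le n\}$. Then $P(\mathcal G_n)\to1$.

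*Step 1: the event $\mathcal G_n$.* Under $\tilde P=P(\cdot\mid\mathcal G_n)$, the innovations are independent, with $|\tilde E\varepsilon_t|\le Cn^{-3/2}$ and $\tilde E|\varepsilon_t|^q\le Cn^{q/2-2}$ for $q\ge4$. By Rosenthal's inequality, $V_n$ and $w_{n,t}$ are bounded in every $L^q(\tilde P)$. So is $\operatorname{tr}R_n([1,n])$, because $\sum_{t\le n}|s_t|^2\le C(1+nV_n)$. So are $\Upsilon_n$ and $|R_n^{-1}|$, by Lemma A.3, (A.9) and $\tilde P\le2P$.

Also $\tilde E|\zeta_{n,t}|^4\le C$ and $\tilde E|\zeta_{n,t}|^6\le Cn$. The martingale Rosenthal inequality gives
$$\tilde E\Big|n^{-1/2}\sum_t\zeta_{n,t}(\varepsilon_{t+j}-\tilde E\varepsilon_{t+j})\Big|^6\le C\tilde E\{\operatorname{tr}R_n([1,n])\}^3+Cn^{-3}\sum_t\tilde E|\zeta_{n,t}|^6\,\tilde E\varepsilon_{t+j}^6\le C.$$
The centering terms are negligible, so the score $g$ in (A.13) is bounded in $L^6(\tilde P)$.

Least squares fitted values are orthogonal projections. Together with (A.8) and (A.15), this gives
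$$\vartheta_n^*R_n\vartheta_n\le CnV_n,\qquad |\vartheta_{n,X}|^2\le Cn\Upsilon_nV_n,\qquad |\delta_x|^2\le C\Upsilon_nV_n.\tag{A.18}$$
By (A.13) and (A.14),
$$\sqrt n|e_n|\le C(1+\Upsilon_nV_n)^{(\nu-1)/2}|R_n^{-1}|\,|\zeta_{n,n}|\,|g|.$$
Since $1/4+1/6<1/2$, Hölder's inequality bounds $\sqrt n\,e_n1_{\mathcal G_n}$ in $L^q$ for some $q>2$.

*Step 2: the complement.* Write $R=R_n$, $\vartheta=\vartheta_n$ and $\tilde\vartheta=\vartheta_E+R_{EE}^{-1}R_{EX}\vartheta_X$. Completing the square gives $|\tilde\vartheta|^2\le C\vartheta^*R\vartheta$. For $\zeta=\Phi_n^i\zeta_{n,n}$, $i<h$,
$$\vartheta^*\zeta=\vartheta_X^*(\zeta_X-R_{XE}R_{EE}^{-1}\zeta_E)+\tilde\vartheta^*\zeta_E,$$
where $\zeta_E$ is nonrandom and bounded. Stack the vectors in parentheses to form $\mathbf l$. This vector is affine in the noise and bounded in $L^2$. Thus $\mathbf l=\mathbf c_0+\sum_{t=1}^n\mathbf c_t\varepsilon_t$, with nonrandom coefficients and $\sum_{t\ge0}|\mathbf c_t|^2\le C$. By (A.18),
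$$ne_n^2\le Cn(1+\Upsilon_n)^\nu(1+V_n)^\nu(1+|\mathbf l|^2).$$

Fix $t\le n$. Let $V^{(t)}$ and $\mathbf l^{(t)}$ omit the term in $\varepsilon_t$. Choose two of $I_1,I_2,I_3$ that do not contain $t$, say $I_1$ and $I_2$, and put $\Upsilon^{(t)}=\min\{\rho(I_1)^{-1},\rho(I_2)^{-1}\}$. On $\{\varepsilon_t^2>n\}$,
$$ne_n^2\le Cn^{1-\nu}(n^{-1}+|\mathbf c_t|^2)|\varepsilon_t|^{2\nu+2}\,\mathcal K_t,$$
where
$$\mathcal K_t=(1+\Upsilon^{(t)})^\nu(1+V^{(t)})^\nu(1+|\mathbf l^{(t)}|^2)$$
is independent of $\varepsilon_t$.

Split $V^{(t)}=V_{[1]}+V_{[2]}$ and $\mathbf l^{(t)}=\mathbf l_{[1]}+\mathbf l_{[2]}$, where the first parts contain the terms with index in $I_1$. Then
$$\mathcal K_t\le C(1+\Upsilon^{(t)})^\nu\sum_{i=1}^2\big(1+V_{[i]}^{\nu+1}+|\mathbf l_{[i]}|^{2\nu+2}\big).$$
Both summands have bounded mean, by the Minkowski and Rosenthal inequalities. The first is independent of $\rho(I_2)$, and the second of $\rho(I_1)$. Lemma A.3 therefore gives $E\mathcal K_t\le C$. Summing over $t$,
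$$E(ne_n^2;\mathcal G_n^c)\le Cn^{1-\nu}E\{(\varepsilon^\circ)^{2\nu+2};(\varepsilon^\circ)^2>n\}\to0.\qquad\square$$

**Proof of Theorems 2.2 and 2.3.** The MSPE equals $\sigma_h^2+Ee_n^2$. By (A.12), $\sqrt n\,e_n=Y_n+s_n'\theta_n^s+o_p(1)$.

Up to $o_p(1)$, $s_n$ is a function of the last $\lfloor\sqrt n\rfloor$ innovations. By Lemma A.7 and (A.4), resampling these changes $(Y_n,\theta_n^s)$ by $o_p(1)$. Hence every subsequence has a further subsequence on which $\lambda^n\to\omega_\lambda$ and $(s_n,Y_n,\theta_n^s)\Rightarrow(s,Y,\theta^s)$, with $s$ independent of $(Y,\theta^s)$. The vector $s$ has mean zero and covariance $\Gamma$.

By Lemma A.8 and (A.16), along this subsequence
$$nEe_n^2\to E\Big|\sum_\lambda\bar\omega_\lambda Y^\lambda(1)\Big|^2+f_{j,h}(k-d).$$
Lemma A.6 now gives both theorems, with
$$\Delta_k(n)=\sum_{\lambda\ne\mu}(\bar\lambda\mu)^nE\{Y^\lambda(1)\overline{Y^\mu(1)}\}.\qquad\square$$

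**Proof of Theorem 2.4.** Let $\tau=n-1$ for the plug-in method and $\tau=n-h$ for the direct method. Put
$$a=\mathbf e_1'\Big(\sum_{t=k}^\tau\mathbf x_t(k)\mathbf x_t'(k)\Big)^{-1}\mathbf x_\tau(k).$$
For large $n$, Lemma A.3 shows that the design is almost surely nonsingular even without its last row. Given $\mathcal F_{n-1}$, the predictor is a polynomial in $\varepsilon_n$ with highest term $a^\nu\varepsilon_n^{\nu+1}$, where $\nu$ is as in Lemma A.8. It suffices to show that $a\ne0$ almost surely.

Let $r_t$ be the residuals from regressing $x_t$ on the other entries of $\mathbf x_t(k)$, $k\le t\le\tau$. Then $a=r_\tau/\sum_tr_t^2$. Given $\mathcal F_{\tau-1}$, $r_\tau$ is affine in $\varepsilon_\tau$, with slope equal to one minus the leverage of row $\tau$ in that regression. The slope is positive because the earlier rows have full rank. By (S), $\varepsilon_\tau$ has no atoms, so $r_\tau\ne0$ almost surely. $\square$

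## Appendix B

The first lemma follows the covariance proof of the almost sure central limit theorem by Lacey and Philipp [16]. The relevance of such theorems to cumulative prediction errors was shown by Bercu [1]. Fix a Lipschitz function $\chi$ with values in $[0,1]$, equal to 1 on $[0,\bar W]$ and to 0 on $[\bar W+1,\infty)$.

**Lemma B.1.** *Let $\phi_n$ be a fixed polynomial in the entries of $w_{n,n}$, $g_{1,n}$, $g_{2,n}$, $\Pi_k(\tilde R_n)$ and their conjugates. Put $\tilde\phi_n=\chi(W_n)\phi_n$. Then $\tilde\phi_n$ is bounded in every $L^q$, and*
$$\frac1{\log n}\sum_{i\le n}\frac{\phi_i-E\tilde\phi_i}{i}\to0\qquad\text{a.s.}$$

**Proof.** By Lemma A.4, $\bar\Psi_n=1+\Psi_n1\{W_n\le\bar W+1\}$ is bounded in every $L^q$. Also $|\tilde\phi_n|\le C\bar\Psi_n^C$.

Resample $\varepsilon_1,\dots,\varepsilon_i$. By (A.4) and the Lipschitz property of $\chi$,
$$|\tilde\phi_n-\tilde\phi_n^\dagger|\le C(\bar\Psi_n+\bar\Psi_n^\dagger)^C\min\{1,|\Theta_n-\Theta_n^\dagger|\}.$$
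Hölder's inequality and Lemma A.7 give $\|\tilde\phi_n-\tilde\phi_n^\dagger\|_2\le C(i/n)^{1/8}$. Since $\tilde\phi_n^\dagger$ is independent of $\mathcal F_i$, we have $|\operatorname{cov}(\tilde\phi_i,\tilde\phi_n)|\le C(i/n)^{1/8}$. Hence
$$E\Big|\sum_{i\le n}(\tilde\phi_i-E\tilde\phi_i)/i\Big|^2=O(\log n).$$

The Borel–Cantelli lemma shows that this sum is $o(\log n)$ along $n_r=\lfloor e^{r^2}\rfloor$. The sum of the absolute values of the terms between $n_r$ and $n_{r+1}$ has $L^2$ norm $O(r)$, so it is $o(r^2)$ almost surely. Finally, $\tilde\phi_n=\phi_n$ eventually, by (A.5). $\square$

We also use Chow's theorem [6]. For adapted $a_i$, the series $\sum_{i\le n}a_i\varepsilon_{i+1}$ converges on $\{\sum|a_i|^2<\infty\}$, and is $o(\sum_{i\le n}|a_i|^2)$ on the complement.

**Proof of Theorems 3.1 and 3.2.** The prediction error at time $i$ is $\eta_i-e_i$. Apply Chow's theorem to each of the $h$ terms of $\eta_i$. It then suffices to prove
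$$\sum_{i=n_0}^ne_i^2=L_{j,h}(k)\log n+o(\log n).\tag{B.1}$$

For vector sequences, write $\langle a,a'\rangle_n=(\log n)^{-1}\sum_{i\le n}a_i(a'_i)^*$. Call $a$ *bounded* if $\langle a,a\rangle_n=O(1)$, and *null* if $\langle a,a\rangle_n\to0$. Put $g_i=g^s_{j,i}/\sqrt i$ and $y_i^\lambda=Y_i^\lambda/\sqrt i$. The sequence $\Delta_k(i)$ has logarithmic mean zero. Lemmas A.2, A.6 and B.1 therefore show that each $y^\lambda$ is bounded and that
$$\langle g,g\rangle_n\to\Omega_j,\qquad \frac1{\log n}\sum_{i\le n}\frac{|Y_i|^2}{i}\to\sigma^2\sum_\lambda\kappa_\lambda(k)|b(\lambda)|^2.\tag{B.2}$$

It remains to handle the rapidly varying factor $s_i$. For each coordinate $g_i^a$ of $g_i$, put $T_i^a=s_ig_i^a$. We claim that
$$T_{i+1}^a=ST_i^a+\mathbf e_1\varepsilon_{i+1}g_i^a+\text{null},\qquad y_{i+1}^\lambda=\bar\lambda y_i^\lambda+\text{null}.\tag{B.3}$$
To see this, let $\mathbf d_i$ be $s_i\varepsilon_{i+1}$ if $j=1$ and $s_{i+1-h}\eta_{i+1-h}$ if $j=2$. Then $|g_{i+1}-g_i|\le(|\mathbf d_i|+|g_i|)/i$. By (A.5), $\sum_{i\le n}|\mathbf d_i|^2=O(n)$ and $|s_{i+1}|^2=o(i)$. Partial summation shows that $s_{i+1}(g^a_{i+1}-g^a_i)$ is null, which proves the first relation.

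For the second, (A.1), (A.4) and Lemma A.4 bound the remainder by $O(\ell_i(1+|\varepsilon_{i+1}|+|\eta_{i+1-h}|)/i)$, which is square summable.

Next we show that
$$\sum_{i\le n}g_i^ag_i^b(\varepsilon_{i+1}^2-\sigma^2)=o(\log n).\tag{B.4}$$
Eventually $\varepsilon_{i+1}^2$ equals its truncation $\varepsilon_{i+1}^21\{\varepsilon_{i+1}^2\le i\}$, whose mean tends to $\sigma^2$. Since $g$ is bounded, we may replace $\varepsilon_{i+1}^2-\sigma^2$ by the centered truncation. Now $|g_i^ag_i^b|/\log i=O(1/i)$ by Lemma A.4, and
$$\sum_ii^{-2}E\min\{(\varepsilon^\circ)^2,i\}^2\le CE(\varepsilon^\circ)^2.$$
Thus the martingale obtained by dividing the $i$th term by $\log i$ has finite total conditional variance, and converges. Kronecker's lemma gives (B.4).

By (B.3), (B.4) and the stability of $S$, each $T^a$ is bounded. Since $T_n^a$ and $y_n^\lambda$ are $O(\ell_n)$, shifting the index changes their inner products by $o(1)$. The sequences $T_i^ag_i^b$ and $g_i^ay_i^\lambda$ are square summable, so their martingale transforms converge. Taking inner products in (B.3) now yields
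$$\langle T^a,T^b\rangle_n=S\langle T^a,T^b\rangle_nS'+\sigma^2\mathbf e_1\mathbf e_1'\langle g^a,g^b\rangle_n+o(1),$$
$$\langle T^a,y^\lambda\rangle_n=\lambda S\langle T^a,y^\lambda\rangle_n+o(1).$$
It follows that $\langle T^a,T^b\rangle_n\to(\Omega_j)_{ab}\Gamma$ and $\langle T^a,y^\lambda\rangle_n\to0$.

Divide (A.12) by $\sqrt n$. Both remainders are null, the second because the $T^a$ are bounded. The two main terms are asymptotically orthogonal, and their squared norms are given by (B.2) and (A.16). This proves (B.1). $\square$

**Proof of Theorem 3.3.** By (A.5) and Chow's theorem, $n^{-1}\sum_{t\le n}\eta_t^2\to\sigma_h^2$. By Lemma A.4, eventually
$$R_n\ge\operatorname{diag}(cI,\ell_n^{-1}I),\tag{B.5}$$
with blocks corresponding to $s$ and $w$.

For any $\mathbf a$, write $x_{t+h}-\mathbf a'\mathbf x_t(k)=\eta_t+\theta^*z_t$. Since $k<p_h$, the coefficient of $x_{t-p_h+1}$ in $\theta^*z_t$ is a fixed nonzero number. By (A.3), $|\theta_X|\ge c$, uniformly in $\mathbf a$. Every $\xi^{\lambda,j}$ has exponent at least $1/2$, so (B.5) gives $\theta^*D_nR_nD_n\theta\ge c$ eventually. By Lemma A.4, the averaged cross product with $\eta_t$ is at most $O(\ell_nn^{-1/2})(\theta^*D_nR_nD_n\theta)^{1/2}$. Therefore
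$$\liminf_{n\to\infty}\ \min_{\mathbf a}\frac1n\sum_{t=K}^{n-h}(x_{t+h}-\mathbf a'\mathbf x_t(k))^2>\sigma_h^2.\tag{B.6}$$

Write $\mathbf x_t=\mathbf x_t(k)$. Let $\mathbf a_{[\tau]}$, $H_{[\tau]}$ and $\mathrm{RSS}_\tau$ be the coefficient, Gram matrix and residual sum of squares of the direct regression over $k\le t\le\tau$. Put $r_t=x_{t+h}-\mathbf a_{[t-1]}'\mathbf x_t$. Then $\mathrm{RSS}_t\le\mathrm{RSS}_{t-1}+r_t^2$ and $\mathbf a_{[t]}-\mathbf a_{[t-1]}=H_{[t]}^{-1}\mathbf x_tr_t$. Hence
$$x_{t+h}-\check x_{t+h}(k)=r_t+\sum_{i=1}^{h-1}(\mathbf x_t'H_{[t-i]}^{-1}\mathbf x_{t-i})\,r_{t-i}.$$
By (B.5), (A.5) and Lemma A.4, the coefficients in parentheses are $O((|s_t|^2+|s_{t-i}|^2+\ell_t)/t)=o(1)$. Thus, for every $\epsilon>0$,
$$\mathrm{APE}D_{n,h}(k)\ge(1-\epsilon)\mathrm{RSS}_{n-h}-O(1),$$
and (B.6) completes the proof. $\square$

**Proof of Theorem 3.4.** For $h=1$ and $k\ge p$, the loss is $\sigma^2(\sum_\lambda\kappa_\lambda+k-d)$, which increases strictly with $k$. Theorems 3.2 and 3.3 show that $\hat p_n=p$ eventually. Steps 2 and 3 then minimize the APE over all direct candidates and all correctly specified plug-in candidates. Theorem 3.3 excludes the underspecified direct candidates. Theorems 3.1 and 3.2 exclude every other candidate whose loss is not minimal. $\square$

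## Appendix C

Put $R_n^b=\operatorname{diag}(R_n^\lambda)_\lambda$ and
$$\tau_n(k)=\sum_\lambda|b(\lambda)|^2\operatorname{tr}\{[\Pi_k(R_n^b)]_{\lambda\lambda}R_n^\lambda\}.$$
By (A.4), $\tau_n(k)$ is nondecreasing in $k$. For $k\ge d$ it equals the constant $\sum_\lambda(d_\lambda+m_\lambda)|b(\lambda)|^2$.

**Lemma C.1.** *Let $k<d$, and suppose that $\sum_\lambda|b(\lambda)|^2\{\kappa_\lambda(k+1)-\kappa_\lambda(k)\}>0$. Then, almost surely, $\tau_n(k+1)-\tau_n(k)\ge\ell_n^{-1}$ eventually.*

**Proof.** Use the inner product defined by $R=R_n^b$, and apply Lemma A.1(ii) to $k+1$. Let $\mathcal C$ be the span of the coordinates belonging to $\mathcal U$ and of the $k_0$ vectors $e^{\lambda,j*}$ with $\gamma_{\lambda,j}>\gamma(k+1)$. For $\lambda\in\Lambda(k+1)$, let $\mathbf r_\lambda$ be the component of $\bar\varpi_\lambda e^{\lambda*}$ orthogonal to $\mathcal C$.

Since $R$ is block diagonal, $\mathbf r_\lambda$ lies in block $\lambda$. By Lemma A.4, $\pi_\lambda=\mathbf r_\lambda^*R\mathbf r_\lambda$ eventually lies in $[\ell_n^{-1},\ell_n]$. Let $\varphi$ be the orthonormal polynomial of degree $k-k_0<|\Lambda(k+1)|$ for the weights $\pi_\lambda$. Then
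$$\Pi_{k+1}(R)-\Pi_k(R)=\mathbf r\mathbf r^*,\qquad \mathbf r=\sum_{\lambda\in\Lambda(k+1)}\varphi(\lambda)\mathbf r_\lambda,$$
and so
$$\tau_n(k+1)-\tau_n(k)=\sum_{\lambda\in\Lambda(k+1)}|b(\lambda)|^2\pi_\lambda|\varphi(\lambda)|^2.\tag{C.1}$$
The same construction with $R=G(1)$ shows that $\kappa_\lambda(k+1)=\kappa_\lambda(k)$ outside $\Lambda(k+1)$. The hypothesis therefore gives some $\lambda\in\Lambda(k+1)$ with $b(\lambda)\ne0$.

Write $\varphi(z)=\varphi(\lambda)+(z-\lambda)\psi(z)$. In $L^2(\pi)$, $\varphi$ is orthogonal to $\psi$, and multiplication by $z$ is an isometry. Hence
$$\|\psi\|=\|z\psi\|=\|\varphi+\lambda\psi-\varphi(\lambda)\|\ge(1+\|\psi\|^2)^{1/2}-|\varphi(\lambda)|\,\|1\|.$$
Thus $|\varphi(\lambda)|\,\|1\|\ge(1+2\|\psi\|)^{-1}$. By Lagrange interpolation, the coefficients of $\varphi$ are $O(\ell_n)$, so $\|\psi\|=O(\ell_n)$. Therefore $|\varphi(\lambda)|\ge\ell_n^{-1}$ eventually, and (C.1) gives the result. $\square$

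**Proof of Theorem 4.1.** Consider first a correctly specified candidate. As in (A.13) and (A.14), its residual at time $t$ is $\eta_t-n^{-1/2}\zeta_{n,t}^*\theta$, where $\theta=O(\ell_n)$ does not depend on $t$. By Lemma A.4, its residual mean square is
$$\frac1{n-h-K}\sum_{t=K}^{n-h}\eta_t^2+O(\ell_n/n).\tag{C.2}$$
In particular, $\tilde\sigma_n^2\to\sigma^2$.

We claim that its trace term has the form
$$\tau_n(k)+\hat f_n+O(\ell_nn^{-1/2}),\tag{C.3}$$
where $\hat f_n\ge0$, $\hat f_n\to f_{j,h}(k-d)/\sigma^2$, and $\hat f_n=0$ if $k\le d$. Both traces are invariant under the transformation $N_n$. By Lemma A.1 and (A.11), the transformed matrix $H_n/n$ and its inverse are, up to $O(\ell_nn^{-1/2})$, block diagonal between the $s$ and $w$ parts.

For the direct method, (A.1) and $\hat b_{i,n}=b_i+O(\ell_nn^{-1/2})$ show that the normalized Gram matrix of $\sum_i\hat b_{i,n}\zeta_{n,t+i}$ has $w$-block $b(\Phi)R_n^bb(\Phi)^*+O(\ell_nn^{-1/2})$. Its $s$-block tends to $\Omega_2/\sigma^2$, because Lemma A.4 gives $n^{-1}\sum_ts_{t+i}s_t'\to S^i\Gamma$. Its norm is $O(\ell_n)$. This proves (C.3), with $\hat f_n$ the trace over the stable block.

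For the plug-in method, $N_nFN_n^{-1}J_n=J_n\Phi_n$ and $N_n\mathbf e_1=J_n\mathbf f_n=O(1)$. By (A.13), $\delta'N_n^{-1}=O(\ell_nn^{-1/2})$. Hence
$$N_n\hat F_nN_n^{-1}=\operatorname{diag}\big(S_{k-d},(\lambda I_{d_\lambda+m_\lambda})_\lambda\big)+O(\ell_nn^{-1/2}).$$
Since $|\tilde b(\lambda)|=|b(\lambda)|$, (C.3) follows again.

Now take a correctly specified candidate whose loss is not minimal.

- If $p_h\ge d$, then $\tau_n$ is common to all correctly specified candidates. Its trace eventually exceeds that of an optimal candidate by a positive constant.
- If $p_h<d$, compare it with the optimal candidate $(p_h,2)$. Either $f_{j,h}(k-d)>0$, which gives a constant gap, or the first term of (2.2) increases strictly at some step between $p_h$ and $k$. In that event Lemma C.1 gives a gap of at least $\ell_n^{-1}$.

By (C.2), its criterion thus eventually exceeds that of an optimal candidate by at least $C_n/\ell_n-O(\ell_n/n)$. This is positive for large $n$, by the assumption on $C_n$.

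Underspecified direct candidates are excluded by (B.6), because their penalties are nonnegative while the penalty of an optimal candidate tends to zero. Applied with $h=1$, these arguments show that Step 1 eventually returns $p$. Steps 2 and 3 then select a candidate of minimal loss for all large $n$. $\square$

## References

[1] Bercu, B. (2004). On the convergence of moments in the almost sure central limit theorem for martingales with statistical applications. *Stochastic Process. Appl.* **111** 157–173.

[2] Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. *Ann. Appl. Probab.* **18** 1848–1869.

[3] Chan, N.H., Huang, S.-F. and Ing, C.-K. (2013). Moment bounds and mean squared prediction errors of long-memory time series. *Ann. Statist.* **41** 1268–1298.

[4] Chan, N.H. and Wei, C.Z. (1988). Limiting distributions of least squares estimates of unstable autoregressive processes. *Ann. Statist.* **16** 367–401.

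[5] Chi, C.-M., Ing, C.-K. and Yu, S.-H. (2021). Negative moment bounds for stochastic regression models with deterministic trends and their applications to prediction problems. *Statist. Sinica* **31**.

[6] Chow, Y.S. (1965). Local convergence of martingales and the law of large numbers. *Ann. Math. Statist.* **36** 552–558.

[7] Findley, D.F. and Wei, C.Z. (2002). AIC, overfitting principles, and the boundedness of moments of inverse matrices for vector autoregressions and related models. *J. Multivariate Anal.* **83** 415–450.

[8] Hall, P. and Heyde, C.C. (1980). *Martingale Limit Theory and Its Application*. New York: Academic Press.

[9] Huang, H.-H., Ing, C.-K. and Yu, S.-H. Negative moment bounds for sample autocovariance matrices of stationary processes driven by conditional heteroscedastic errors and their applications. arXiv:2301.07476.

[10] Ing, C.-K. (2003). Multistep prediction in autoregressive processes. *Econometric Theory* **19** 254–279.

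[11] Ing, C.-K. (2004). Selecting optimal multistep predictors for autoregressive processes of unknown order. *Ann. Statist.* **32** 693–722.

[12] Ing, C.-K., Lin, J.-L. and Yu, S.-H. (2009). Toward optimal multistep forecasts in non-stationary autoregressions. *Bernoulli* **15** 402–437.

[13] Ing, C.-K., Sin, C.-Y. and Yu, S.-H. (2010). Prediction errors in nonstationary autoregressions of infinite order. *Econometric Theory* **26** 774–803.

[14] Kejriwal, M., Nguyen, L. and Yu, X. (2022). Multistep forecast averaging with stochastic and deterministic trends. Working paper, Purdue University.

[15] Kurtz, T.G. and Protter, P. (1991). Weak limit theorems for stochastic integrals and stochastic differential equations. *Ann. Probab.* **19** 1035–1070.

[16] Lacey, M.T. and Philipp, W. (1990). A note on the almost sure central limit theorem. *Statist. Probab. Lett.* **9** 201–205.

[17] Lai, T.L. and Wei, C.Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10** 154–166.

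[18] Lin, J.-L. and Wei, C.Z. (2006). Forecasting unstable processes. *IMS Lecture Notes Monogr. Ser.* **52** 72–92.

[19] Nielsen, B. (2006). Order determination in general vector autoregressions. *IMS Lecture Notes Monogr. Ser.* **52** 93–112.

[20] Rissanen, J. (1986). Order estimation by accumulated prediction errors. *J. Appl. Probab.* **23A** 55–61.

[21] Wei, C.Z. (1987). Adaptive prediction by least squares predictors in stochastic regression models with applications to time series. *Ann. Statist.* **15** 1667–1682.

[22] Wei, C.Z. (1992). On predictive least squares principles. *Ann. Statist.* **20** 1–42.

[23] Yu, S.-H., Lin, C.-C. and Cheng, H.-W. (2012). A note on mean squared prediction error under the unit root model with deterministic trend. *J. Time Series Anal.* **33** 276–286.
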